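\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sG}{\mathcal{G}}
\DeclareMathOperator{\link}{link}
\DeclareMathOperator{\tci}{tci}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\Tr}{Tr}

\title[Cartier indices and multiplicity]{Boundedness of Cartier indices for rational singularities of bounded multiplicity}
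\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On a variety with rational singularities, consider a $\bbQ$-Cartier Weil divisor which is Cartier in codimension two. We show that its Cartier index is bounded in terms of the multiplicity of the singularities alone. In particular, the multiplicity of a canonical singularity bounds its Gorenstein index. Combined with the lower semicontinuity of minimal log discrepancies, this implies that every sequence of projective klt flips with bounded multiplicities terminates, in any dimension. The main step is a bound for the first homology of the Milnor fibers of a normal surface singularity in terms of its multiplicity and geometric genus.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

All varieties in this paper are defined over $\bbC$.

Greb--Kebekus--Peternell \cite{GKP16} proved that the Cartier indices of the $\bbQ$-Cartier Weil divisors on a fixed variety of klt type have a common multiple. Han and Jiang \cite{HJ26} made this uniform in bounded families, and Liu, Hu and Qin \cite{LHQ26} extended their theorem to rational singularities. These results concern the first of the following two invariants.

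\begin{defn}[Total Cartier indices]
For a normal variety $X$, let $\tci(X)$ be the least positive integer $I$ such that $ID$ is Cartier whenever $D$ is a $\bbQ$-Cartier Weil divisor. Let $\tci_2(X)$ be the least positive integer $I$ such that every such $ID$ is Cartier in codimension two, that is, at all points of codimension at most two. If there is no such integer, the invariant is $+\infty$.
\end{defn}

The varieties whose indices one most wants to bound, such as those occurring in a minimal model program, are not known in advance to form a bounded family. One therefore looks for bounds in terms of numerical invariants of the singularities. For klt singularities, Xu and Zhuang \cite[Corollary~1.4]{XZ21} gave a bound in terms of the dimension and the local volume. It underlies the work of Han--Qi--Zhuang \cite{HQZ25} and Hashizume's termination theorem for big boundaries \cite{Has26}. Shokurov's index conjecture asks for a bound on the index of $K_X$ in terms of the dimension and the minimal log discrepancy. We consider a more elementary invariant.

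\begin{ques}\label{ques:main}
To what extent does the multiplicity of a rational singularity control its Cartier indices?
\end{ques}

For surfaces it does not control them at all, since the $A_{m-1}$ singularity has multiplicity two and carries a divisor of index $m$. Our main theorem says that the failure is confined to codimension two. We say that $X$ has \emph{multiplicity at most $e$} if this holds at every closed point.

\begin{thm}\label{thm:main}
For every positive integer $e$ there is a positive integer $N(e)$ with the following property. Let $X$ be a normal variety of any dimension and of multiplicity at most $e$. Assume that $X$ has rational singularities, or more generally that $X$ is Cohen--Macaulay and Du Bois. If a $\bbQ$-Cartier Weil divisor $D$ on $X$ is Cartier in codimension two, then $N(e)D$ is Cartier. In particular, if $\tci_2(X)$ is finite, then
\[
\tci(X)\ \text{ divides }\ N(e)\tci_2(X).
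\]
\end{thm}

Multiplicities are bounded in a bounded family, so Theorem~\ref{thm:main} reduces the theorems of \cite{HJ26,LHQ26} to the case of two-dimensional local rings. Bounded multiplicity is a much weaker condition than boundedness. For example, the terminal double points $xy=z^k+w^k$ have unbounded topology, and their local volumes tend to zero.

\begin{cor}\label{cor:canonical}
Let $X$ be a normal variety of multiplicity at most $e$.
\begin{enumerate}
\item If $X$ is terminal, then $\tci(X)$ divides $N(e)$.
\item If $X$ is canonical, then $N(e)K_X$ is Cartier, and the minimal log discrepancies of $X$ at closed points belong to a finite set depending only on $e$ and $\dim X$.
\end{enumerate}
\end{cor}

Thus the index conjecture and the ACC conjecture for minimal log discrepancies, without boundary, hold for canonical singularities of bounded multiplicity. Landi \cite{Lan26} recently proved that minimal log discrepancies are lower semicontinuous. Using his theorem and an argument of Shokurov \cite{Sho04}, we obtain the following application. It requires no positivity of the boundary or of the log canonical divisor.

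\begin{thm}\label{thm:flips}
Let $(X_0,\Delta_0)\dashrightarrow (X_1,\Delta_1)\dashrightarrow\cdots$ be a sequence of flips of projective klt pairs of any dimension, with $\Delta_0$ a $\bbQ$-divisor. If the multiplicities of the varieties $X_i$ are bounded, then the sequence is finite.
\end{thm}

Behind these results are two topological statements. We write $\link(x,X)$ for the link of $X$ at a closed point $x$. Homology has integer coefficients unless stated otherwise.

\begin{thm}\label{thm:link}
Let $x\in X$ be a closed point of multiplicity at most $e$ on a normal variety of dimension at least $3$.
\begin{enumerate}
\item If $X$ is Cohen--Macaulay and Du Bois, then $H_1(\link(x,X))$ has order at most $h(e)$, where $h(e)$ is an integer depending only on $e$.
\item If $X$ is of klt type, then the order of $\pi_1(\link(x,X))$ is bounded in terms of $e$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:milnor}
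Let $F$ be the Milnor fiber of a one-parameter deformation of a normal surface singularity $S$. Then the order of $H_1(F)$ is bounded in terms of the multiplicity and the geometric genus of $S$.
\end{thm}

For smoothings, the finiteness of $H_1(F)$ is a theorem of Greuel and Steenbrink \cite{GS83}. Theorem~\ref{thm:link}(1) is a quantitative analogue of the fact that the punctured spectrum of a complete intersection of dimension at least $3$ has torsion-free Picard group. In characteristic zero this follows from Grothendieck's purity theorem \cite[Expos\'e~X]{SGA2}; in general it is a conjecture of Gabber proved in \cite{CS24}. For terminal threefolds, multiplicity and index can be compared through the classification; see \cite{Kak00}.

\subsection*{Strategy of the proof}

When the dimension exceeds the multiplicity, an argument of Gaffney--Lazarsfeld \cite{GL80} shows that the link has no nontrivial finite coverings. In the remaining dimensions we cut down to a threefold germ $T$ and regard it as a family of branched coverings $C_z\to\bbC$, with $z$ in a bidisc. The number of branch points is bounded, but they may approach one another to arbitrarily high order. Consequently the topology of $T$ is unbounded, and the semialgebraic method of \cite{LHQ26} does not apply to $T$ itself.

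We show that very close branch points contribute little to $H_1$. First, an $L^2$ estimate produces a Weierstrass polynomial $Q$ of bounded degree such that the part of $C_z$ over any disc of radius $|Q(z)|$ has genus zero. Next, we attach to a cohomology class on such a planar piece its Dirichlet energy. This is pluriharmonic in $z$, and it is large when the branch points are close. Since the base has dimension two, the maximum principle bounds the energy near the origin. It follows that all cycles over discs of radius $|Q(z)|^M$ have bounded order in $H_1(\link(x,T))$, for a bounded exponent $M$. After collapsing these cycles, we may replace the discriminant by its remainder modulo a bounded power of $Q$. The result has bounded semialgebraic complexity, and we conclude by triangulation as in \cite{LHQ26}.

\begin{rem}
The Cohen--Macaulay hypothesis cannot be omitted: the normal cone over an abelian surface is an isolated Du Bois singularity whose class group has torsion of every order. The quotient of $\bbC^3$ by the $m$-th roots of unity has multiplicity $m^2$ and total Cartier index $m$, so $N(e)$ is unbounded. We do not know whether the Du Bois hypothesis is necessary, and we do not compute $N(e)$. Theorem~\ref{thm:flips} reduces the termination of projective klt flips to the boundedness of multiplicities, which we do not prove.
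\end{rem}

\subsection*{Organization}

Section~\ref{sec:prelim} collects facts on coverings and hyperplane sections. Section~\ref{sec:semialg} proves the semialgebraic estimates. Section~\ref{sec:threefold} treats threefold germs and proves Theorem~\ref{thm:milnor}. Theorem~\ref{thm:link} is proved in Section~\ref{sec:local}, and Theorem~\ref{thm:main} and its applications are proved in Section~\ref{sec:global}.

\section{Preliminaries on coverings and sections}\label{sec:prelim}

For singularities of pairs we follow \cite{KM98}. A \emph{branched covering} is a finite holomorphic map from a normal complex space to a connected complex manifold which is surjective on every connected component. We write $\bbD(c,\rho)$ for the open disc in $\bbC$ with center $c$ and radius $\rho$, and we put $\Lambda\coloneqq\bbQ/\bbZ$.

\subsection{Connectedness}

We begin with a standard fact of Zariski--Lefschetz type.

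\begin{lem}[Connected fibers]\label{lem:connected}
Let $U\subset\bbC$ be an open disc and $J\subset\bbC$ a closed Jordan domain with smooth boundary. Let $W\to U\times J$ be the restriction of a branched covering of a neighborhood of $U\times J$, unbranched over $U\times\partial J$. Then, for every $u\in U$, the inclusion of the fiber $W_u$ in $W$ is bijective on connected components and surjective on $H_1$.
\end{lem}

\begin{proof}
We may assume that $W$ is connected. Let $\Gamma$ be the branch curve, and let $U^\circ\subset U$ be the dense open set over which $\Gamma$ is unramified. Over $U^\circ$, the complement of $\Gamma$ is a fiber bundle, with a section given by a point of $\partial J$. This section extends over the simply connected base $U$. Hence the fundamental group of a fiber over $U^\circ$ surjects onto $\pi_1((U\times J)\setminus\Gamma)$. By normality, $W$ stays connected when the preimage of $\Gamma$ is removed. Thus $W_u$ is connected for $u\in U^\circ$, and $H_1(W)$ is finitely generated. The other fibers are Hausdorff limits of these compact connected sets, so they are connected too.

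The same argument applies to each connected finite covering space of $W$. Hence $H_1(W_u)$ surjects onto every finite quotient of $H_1(W)$, and so onto $H_1(W)$.
\end{proof}

We will use Grothendieck's connectedness theorem \cite[Expos\'e~XIII, Th\'eor\`eme~2.1]{SGA2} in the following form. A subgerm defined by $k$ equations in an irreducible analytic germ of dimension $n$ cannot be disconnected by removing an analytic subset of dimension less than $n-k-1$. The next proof is a local version of an argument in \cite{GL80}.

\begin{lem}[Large dimension]\label{lem:large}
Let $x\in X$ be a normal singularity of dimension $n$ and multiplicity $e<n$. Then every connected finite covering of $\link(x,X)$ is trivial. In particular, $H_1(\link(x,X))=0$.
\end{lem}

\begin{proof}
A connected covering of degree $m>1$ extends to a finite map of normal germs $(X',x')\to(X,x)$ which is \'etale away from $x'$. Composing it with a general projection gives a finite map $f\colon X'\to\bbC^n$ of degree $me$. The local degree of $f$ is at most $e$ away from $x'$.

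For $0\le l\le e$, we construct an irreducible subgerm $W_l\subset X'$ of dimension at least $n-l$ on which the local degree exceeds $l$. Take $W_0=X'$. Suppose that $W_l$ is given and $l<e$. If the local degree exceeds $l+1$ everywhere on $W_l$, take $W_{l+1}=W_l$. Otherwise it equals $l+1<me$ at general points of $W_l$, so $W_l\times_{\bbC^n}X'$ has a component other than the diagonal. This fiber product is defined by $n$ equations in the irreducible germ $W_l\times X'$. Hence some other component meets the diagonal in a set of dimension at least $\dim W_l-1$. A point of this set is a common limit of points $w\in W_l$ and $y\ne w$ with $f(w)=f(y)$, so its local degree is at least $l+2$. Let $W_{l+1}$ be a component of this set of maximal dimension.

Since $\dim W_e\ge n-e>0$, the germ $W_e$ contains points other than $x'$. This is a contradiction.
\end{proof}

\subsection{Surface sections}

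Let $X$ be normal and Cohen--Macaulay, and let $\mu\colon\widetilde X\to X$ be any log resolution, with reduced exceptional divisor $E$. By \cite{KSS10}, $X$ is Du Bois if and only if
\begin{equation}\label{eq:DB}
\mu_*\omega_{\widetilde X}(E)=\omega_X.
\end{equation}
Rational singularities are Cohen--Macaulay and satisfy \eqref{eq:DB}, even without $E$. We use the Du Bois condition only through the next lemma.

\begin{defn}[Integrability exponent]
A normal surface germ $(S,x)$ is \emph{$p$-integrable} if every $2$-form in $\fm_x^p\omega_S$ is square integrable near $x$. Equivalently, every such form is holomorphic on a resolution.
\end{defn}

The square integrable forms have colength $p_g(S)$ in $\omega_S$ \cite{Lau72}. Hence every $S$ is $p_g(S)$-integrable.

\begin{lem}[General sections]\label{lem:sections}
Let $x\in X$ be a closed point of multiplicity $e$ on a normal Cohen--Macaulay Du Bois variety of dimension $n\ge3$. Let $l_1,\dots,l_{n-2}$ be general linear combinations of generators of $\fm_x$, and consider the germs
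\[
T\coloneqq\{l_1=\dots=l_{n-3}=0\},\qquad S\coloneqq T\cap\{l_{n-2}=0\}.
\]
Then $S$ is normal, has multiplicity $e$, and is $(n-1)$-integrable. Moreover, the map $H_1(\link(x,T))\to H_1(\link(x,X))$ is surjective.
\end{lem}

\begin{proof}
The germ $S$ is Cohen--Macaulay of multiplicity $e$. The singular locus of $X$ has dimension at most $n-2$, so it does not meet $S\setminus\{x\}$. By Bertini's theorem $S\setminus\{x\}$ is smooth, and hence $S$ is normal.

Choose a log resolution $\mu$ of $(X,\fm_x)$ which is an isomorphism over the smooth points other than $x$. Write $\fm_x\sO_{\widetilde X}=\sO_{\widetilde X}(-Z)$. The strict transform $\widetilde S$ is the intersection of $n-2$ general members of a free subsystem of $|-Z|$, so it is smooth and transversal to $E$. Since $X$ is Cohen--Macaulay, every section of $\omega_S$ is the residue of $\sigma/(l_1\cdots l_{n-2})$ for some $\sigma\in\omega_X$. By \eqref{eq:DB}, its poles on $\widetilde S$ are bounded by $(E+(n-2)Z)|_{\widetilde S}$. The divisor $E|_{\widetilde S}$ is reduced and lies over $x$, so the poles are bounded by $(n-1)Z|_{\widetilde S}$. Thus $S$ is $(n-1)$-integrable.

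Finally, a connected finite covering of $\link(x,X)$ comes from a normal germ $X'\to X$. The preimage of $T$ is defined by $n-3$ equations in $X'$, so it remains connected after its closed point is removed. This gives the surjectivity.
\end{proof}

\section{Semialgebraic input}\label{sec:semialg}

We use semialgebraic triangulation and Hardt's triviality theorem \cite[Chapter~9]{BCR98}. We also use the \L ojasiewicz inequality \cite[Corollary~2.6.7]{BCR98}: if $f,g$ are continuous semialgebraic functions on a compact semialgebraic set and $f^{-1}(0)\subset g^{-1}(0)$, then $|f|\ge c|g|^L$ for some $c>0$ and some positive integer $L$.

\subsection{Hurwitz spaces}

Fix $r,m\ge1$. Let $\sH^\circ_{r,m}$ be the space of isomorphism classes of the following data $h$:
\begin{itemize}
\item distinct points $a_1,\dots,a_r\in\bbC$;
\item a possibly disconnected branched covering $v\colon C_h\to\bbC$ of degree $m$, unbranched outside the $a_i$;
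\item a numbering of the sheets over the large positive real numbers.
\end{itemize}
This is a finite covering space of the configuration space, so it is algebraic by the Riemann existence theorem. Let $\sH_{r,m}$ be the normalization of $\bbC^r$ in $\sH^\circ_{r,m}$. It is affine and finite over $\bbC^r$. Let $\sH^1_{r,m}$ be its compact subset on which all $|a_i|\le1$.

Consider pairs $(h,\Omega)$, where $h\in\sH^\circ_{r,m}$ and $\Omega$ is a disc with no $a_i$ on its boundary. We call a condition $\mathsf P$ on such pairs \emph{monotone} if it is locally constant in $(h,\Omega)$, passes to larger discs, and fails when $\Omega$ contains no $a_i$.

By normality, each point of $\sH_{r,m}$ has arbitrarily small neighborhoods whose intersections with $\sH^\circ_{r,m}$ are connected. Hence $\mathsf P$ extends uniquely, with the same three properties, to pairs with $h\in\sH_{r,m}$. Define
\[
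\rho_{\mathsf P}(h)\coloneqq\inf\bigl(\{1\}\cup\{\text{radius of }\Omega \mid \mathsf P(h,\Omega)\text{ holds}\}\bigr).
\]

\begin{lem}[Radius functions]\label{lem:radius}
The function $\rho_{\mathsf P}$ is continuous and semialgebraic on $\sH_{r,m}$, and its zero set is Zariski closed.
\end{lem}

\begin{proof}
The pairs satisfying $\mathsf P$ form a union of connected components of a semialgebraic set, so $\rho_{\mathsf P}$ is semialgebraic. It is upper semicontinuous by local constancy. Suppose that $h_\nu\to h$ and that $\mathsf P(h_\nu,\Omega_\nu)$ holds for discs of radius at most $1$. Each $\Omega_\nu$ contains some $a_i(h_\nu)$, so we may assume that the centers and the radii converge. Let $\Omega$ be slightly larger than the limit disc, with no $a_i(h)$ on its boundary. Then $\mathsf P(h_\nu,\Omega)$ holds for large $\nu$, and therefore $\mathsf P(h,\Omega)$ holds. This proves lower semicontinuity.

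We have $\rho_{\mathsf P}(h)=0$ exactly when $\mathsf P$ holds for all small discs centered at some $a_i(h)$. For a nonempty set $I\subset\{1,\dots,r\}$, let $Y_I\subset\sH_{r,m}$ be the locally closed subvariety where the $a_i$ with $i\in I$ have a common value, different from the other coordinates. The validity of $\mathsf P$ for small discs about this value is locally constant on $Y_I$. Thus the zero set is a union of connected components of the $Y_I$. It is constructible and closed, hence Zariski closed.
\end{proof}

Let $\mathsf G$ be the monotone condition that $v^{-1}(\Omega)$ has a component of positive genus. The zero set of $\rho_{\mathsf G}$ is invariant under renumbering the points and the sheets. It is therefore the common zero set of finitely many regular functions $g_j$ which are invariant under these renumberings. By the \L ojasiewicz inequality, there are $c>0$ and a positive integer $L_0$, depending only on $r$ and $m$, such that
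\begin{equation}\label{eq:genus}
\max_j|g_j|\ge c\,\rho_{\mathsf G}^{L_0}
\quad\text{and}\quad
\rho_{\mathsf G}\ge c\max_j|g_j|^{L_0}
\qquad\text{on }\sH^1_{r,m}.
\end{equation}

\subsection{The energy of a planar covering}

In this subsection we work on a component of $\sH_{r,m}$ on which $C_h$ is connected of genus zero. Let $p_1,\dots,p_k$ be its points at infinity, and let $d_i$ be the order of the pole of $v$ at $p_i$. Let $\gamma_i$ be the circle near $p_i$ lying over a large counterclockwise circle. The group $H_1(C_h)$ is generated by the $\gamma_i$, with the single relation $\sum\gamma_i=0$.

Fix a nonzero class $\alpha\in H^1(C_h,\bbZ)$, and put $\alpha_i\coloneqq\alpha(\gamma_i)$. Since $\sum\alpha_i=0$, there is a nowhere vanishing regular function $f$ on $C_h$, unique up to a scalar, such that
\[
f\sim c_i\,v^{\alpha_i/d_i}\quad\text{at }p_i,\qquad c_i\in\bbC^\times.
\]
Here the root of $v$ is chosen to be positive on the lowest numbered sheet at $p_i$. Define
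\[
q_\alpha(h)\coloneqq\prod_i c_i^{-\alpha_i},\qquad \sE_\alpha(h)\coloneqq-\log|q_\alpha(h)|.
\]
The function $q_\alpha$ is independent of the scalar, and it is holomorphic and nowhere zero on our component of $\sH^\circ_{r,m}$. Thus $\sE_\alpha$ is pluriharmonic there. It does not depend on the numberings, and it is unchanged by a translation of $v$. The following lemma rests on the classical length--area and Dirichlet principles.

\begin{lem}[Energy estimates]\label{lem:energy}
Let $h\in\sH^\circ_{r,m}$ lie on the given component.
\begin{enumerate}
\item If all $a_i$ lie in a closed disc of radius $s\le1$, then $\sE_\alpha(h)\ge\frac1m\log\frac1s$.
\item There is a constant $L_\alpha$, independent of $h$ and $\delta$, with the following property. Suppose that $h\in\sH^1_{r,m}$, that $0<\delta\le\frac12$, and that $\alpha$ vanishes on $v^{-1}(\Omega)$ for every disc $\Omega$ of radius $\delta$. Then $\sE_\alpha(h)\le L_\alpha\log\frac1\delta$.
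\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta\coloneqq d\arg f$ and $w\coloneqq\sum\alpha_i^2/d_i\ge1/m$. Stokes' theorem gives, as $R\to\infty$,
\begin{equation}\label{eq:stokes}
\frac1{2\pi}\int_{|v|\le R}|\theta|^2
=\frac1{2\pi}\int_{|v|=R}\log|f|\,\theta
=w\log R+\sE_\alpha(h)+o(1).
\end{equation}
Suppose that all $|a_i|\le s$, for some $s>0$. For $\tau>s$, the $i$-th circle over $|v|=\tau$ has length $2\pi d_i\tau$, and $\theta$ has period $2\pi\alpha_i$ on it. By the Cauchy--Schwarz inequality, the region $s<|v|\le R$ contributes at least $w\log(R/s)$ to the left side of \eqref{eq:stokes}. Hence $\sE_\alpha\ge w\log(1/s)$, which proves (1).

The same inequality says that $|q_\alpha|\le(\max|a_i|)^w$. Therefore $q_\alpha$ extends holomorphically to the component of $\sH_{r,m}$. The extension has polynomial growth, so it is a regular function.

Let $\mathsf P$ be the monotone condition that $\alpha$ is nonzero on $v^{-1}(\Omega)$. We claim that $q_\alpha(h_0)\ne0$ whenever $\rho_{\mathsf P}(h_0)>0$. Choose small disjoint closed discs about the distinct values $a_i(h_0)$. For $h\in\sH^\circ_{r,m}$ near $h_0$, the class $\alpha$ vanishes over these discs, and the part of $C_h$ over their complement is a fixed Riemann surface. On one such $C_h$, represent $2\pi\alpha$ by a smooth closed real form $\theta_0$ which vanishes over a neighborhood of the discs and equals $(\alpha_i/d_i)\,d\arg v$ near each $p_i$. Extension by zero defines $\theta_0$ on every nearby $C_h$. It has the same periods on the $\gamma_i$, so it still represents $2\pi\alpha$.

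Thus $\theta_0=\theta+d\varphi$ with $\varphi$ bounded. As $\theta$ is harmonic,
\[
\int_{|v|\le R}\langle\theta,d\varphi\rangle=\pm\int_{|v|=R}\varphi\,d\log|f|\longrightarrow0.
\]
Hence the left side of \eqref{eq:stokes} is at most $\frac1{2\pi}\int_{|v|\le R}|\theta_0|^2+o(1)$. For large $R$, the first term equals $w\log R$ plus a constant independent of $h$. So $\sE_\alpha$ is bounded above near $h_0$, which proves the claim.

The \L ojasiewicz inequality now gives $|q_\alpha|\ge c\rho_{\mathsf P}^L$ on the part of our component lying in $\sH^1_{r,m}$. The hypothesis of (2) implies $\rho_{\mathsf P}(h)\ge\delta$, and (2) follows.
\end{proof}

\subsection{Collapsing a neighborhood of the branch curve}

In the next lemma there is no restriction on the complexity of the branch curve. The last step of the proof is the argument of \cite[Lemma~3.1]{LHQ26}.

\begin{lem}[Bounded cohomology after collapsing]\label{lem:collapse}
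Given $e$ and $k$, there is an integer $C$ with the following property. Let $\Pi\coloneqq\{|u|\le\epsilon,\ |v|\le1\}\subset\bbC^2$, where $\epsilon>0$. Let $f_1\in\bbC[u,v]$ and $f_2\in\bbC[u]$ have degree at most $k$, with $f_1$ monic of positive degree in $v$. Assume that
\[
K\coloneqq\{(u,v) \mid |u|\le\epsilon,\ |f_1(u,v)|\le|f_2(u)|\}
\]
lies in $\{|v|<1\}$. Call a connected component of a fiber $K_u$ a \emph{hole}.

Let $\pi\colon F\to\Pi$ be the restriction of a branched covering of degree at most $e$ of a neighborhood of $\Pi$, unbranched over $\Pi\setminus K$. Let $G\subset H^1(F,\Lambda)$ be the group of classes which vanish on the preimage of every hole. If $G$ is finite, then $|G|\le C$.
\end{lem}

\begin{proof}
Let $\kappa\colon\Pi\to Y$ collapse each hole to a point. We perform this construction over the whole semialgebraic space of parameters $(\epsilon,f_1,f_2)$. The equivalence relation is semialgebraic by Hardt's theorem. It is closed and proper, because a Hausdorff limit of compact connected sets is connected. By \cite{Bru87}, the quotient by a proper semialgebraic equivalence relation is given by a proper semialgebraic map. Thus the spaces $Y$ form a single semialgebraic family.

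Apply Hardt's theorem to the universal family of the sets $K_u$. It partitions each disc $\{|u|\le\epsilon\}$ into semialgebraic sets $\sigma$ over which $K$ is trivial, and $\kappa(K|_\sigma)$ is a disjoint union of copies of $\sigma$. A second application of Hardt's theorem, followed by triangulation, shows that $Y$ has a triangulation compatible with all the sets $\kappa(K|_\sigma)$ and with at most $C_0$ simplices. Here $C_0$ depends only on $k$.

Put $\sG\coloneqq(\kappa\pi)_*\Lambda$. By proper base change and the Leray spectral sequence, $G=H^1(Y,\sG)$. The stalk of $\sG$ at $y$ is the group of $\Lambda$-valued functions on the set of components of $(\kappa\pi)^{-1}(y)$. In particular, $\sG$ is locally constant outside $\kappa(K)$.

We claim that $\sG$ is also locally constant on each $\kappa(K|_\sigma)$. Let $O\subset K_u$ be a hole with $u\in\sigma$. Its complement in $\bbC$ is connected, by the maximum principle. Hence $O$ is a decreasing intersection of smooth closed Jordan domains $J$ which contain $O$ in their interiors and miss the other holes. The annuli between these domains contain no branch points. So the components of $\pi^{-1}(O)$ correspond bijectively to those of $\pi^{-1}(\{u\}\times J)$; in particular there are at most $e$ of them. For $u'\in\sigma$ near $u$, the domain $J$ contains exactly one hole of $K_{u'}$ and meets no other, so the same statement holds at $u'$. Lemma~\ref{lem:connected} now proves the claim.

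Thus $\sG$ is constant on each open simplex, and its generization maps are pullbacks along maps of sets with at most $e$ elements. Its cellular cochain complex is therefore $\operatorname{Hom}(A_\bullet,\Lambda)$, where the $A_i$ are free abelian groups of rank at most $eC_0$ and the differentials have entries in $\{0,\pm1\}$. It follows that $G=\operatorname{Hom}(H_1(A_\bullet),\Lambda)$. If $G$ is finite, then so is $H_1(A_\bullet)$. By the Smith normal form its order divides a nonzero minor of $A_2\to A_1$, so it is at most $(eC_0)!$.
\end{proof}

\section{Local estimates for threefolds}\label{sec:threefold}

This section proves the following statement. Taking $p=p_g(S)$ gives Theorem~\ref{thm:milnor}.

\begin{thm}[Threefold bound]\label{thm:threefold}
Let $(T,x)$ be a three-dimensional analytic germ, and let $t\in\fm_x$ be a nonzerodivisor. Assume that $S\coloneqq\{t=0\}$ is normal, has multiplicity $e$, and is $p$-integrable. Let $F$ be the Milnor fiber of $t$, and put $H\coloneqq H_1(\link(x,T))$. Then $H_1(F)\cong H$, and the order of $H$ is bounded in terms of $e$ and $p$.
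\end{thm}

We may assume that $e\ge2$. In this section, a number is \emph{uniformly bounded} if it is bounded in terms of $e$ and $p$. All exponents and degrees will be uniformly bounded. Multiplicative constants and the sizes of neighborhoods may depend on $T$.

\subsection{The family of curves}

The germ $T$ is normal and Cohen--Macaulay, since $S$ is. Choose $u,v\in\fm_x$ which define a map $S\to\bbC^2$ of degree $e$. Then $\pi\coloneqq(t,u,v)\colon T\to\bbC^3$ is finite and flat of degree $e$. Let $x_1,\dots,x_e$ be a basis of $\pi_*\sO_T$, and let $y_1,\dots,y_e$ be the meromorphic dual basis for the trace form. Put
\[
\Theta\coloneqq\det(\Tr(x_ix_j)),\qquad \eta_j\coloneqq y_j\,dv.
\]
The $\eta_j$ generate the relative dualizing sheaf of $(t,u)\colon T\to\bbC^2$, and the forms $du\wedge\eta_j$ generate $\omega_S$.

\begin{lem}[Order of the discriminant]\label{lem:disc}
The order $d$ of $\Theta(0,u,v)$ at the origin is less than $e(2p+4)$.
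\end{lem}

\begin{proof}
Over a general point $(u,v)$, the matrix of values of the $y_j$ on the $e$ sheets of $S$ has determinant of absolute value $|\Theta|^{-1/2}$. By Hadamard's inequality, $|\Theta|^{-1/e}$ is at most the sum of the squared absolute values of its entries. Since $S$ is $p$-integrable, the function $\|(u,v)\|^{2p}|\Theta(0,u,v)|^{-1/e}$ is integrable near the origin of $\bbC^2$. Hence $2p-d/e>-4$.
\end{proof}

After a linear change of $(u,v)$ and multiplication by a unit, $\Theta$ is a Weierstrass polynomial of degree $d$ in $v$. Choose a small $\epsilon_0\le\frac18$, and then a small bidisc $B$ with coordinates $z=(t,u)$, such that the data above are defined near $\overline B\times\{|v|\le2\epsilon_0\}$ and the roots of $\Theta(z,\cdot)$ lie in $\bbD(0,\epsilon_0)$. We call these roots the \emph{branch points}.

Extend $\pi$ to a branched covering of $B\times\bbC$ with no further branching, still denoted by $T$. Let $C_z\to\bbC$ be its fiber over $z\in B$. For $z\ne0$, every $1$-cycle on $C_z$ has a class in $H$, obtained by retracting it into the region $|v|\le\epsilon_0$.

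Let $B^\circ\subset B\setminus\{0\}$ be the set where the number of distinct branch points is maximal. Its complement is a proper analytic subset. For $z\in B^\circ$ the curve $C_z$ is smooth, and the branch points are locally holomorphic functions of $z$. The curve $C_z$ is also smooth for $z$ near $(0,u)$ when $u\ne0$ is small, because $S$ has an isolated singularity.

\begin{lem}[The Milnor fiber]\label{lem:fiber}
The group $H$ is finite and is generated by at most $d$ elements. For $0<|t_0|\ll\epsilon\ll1$, the Milnor fiber
\[
F=\pi^{-1}\{t=t_0,\ |u|\le\epsilon,\ |v|\le1\}
\]
has the property that the natural map $H_1(F)\to H$ is an isomorphism.
\end{lem}

\begin{proof}
Let $W$ be a small contractible Stein neighborhood of $x$ whose puncture is homotopy equivalent to the link. Units on $W\setminus\{x\}$ extend to $W$, so they have logarithms. The exponential sequence thus embeds $H^1(W\setminus\{x\},\bbZ)$ in $H^1(W\setminus\{x\},\sO)$. The latter group vanishes because $T$ has depth $3$. Hence $H$ is finite.

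By the Milnor--L\^e fibration theorem \cite{Le77}, the germ $T\setminus S$ has the homotopy type of the mapping torus of the monodromy of $F$. The fibers of $t$ are normal, so by Lemma~\ref{lem:connected} the curve $C_{(t_0,\epsilon)}$ carries $H_1(F)$. This curve moves in a smooth family over the whole $t$-disc, so the monodromy acts trivially on $H_1(F)$. The curve is also connected, by Lemma~\ref{lem:connected} applied to $S$. Therefore $H_1(T\setminus S)=H_1(F)\oplus\bbZ$, where the second summand is generated by a meridian of $S$. Since $T$ is smooth along the connected manifold $S\setminus\{x\}$, the group $H$ is the quotient by this meridian. Thus $H=H_1(F)$.

Finally, the first Betti number of $C_{(t_0,\epsilon)}$ is $d-e+1$, by the Riemann--Hurwitz formula.
\end{proof}

\subsection{Small discs have planar preimages}

For $z\in B^\circ$, the covering $C_z\to\bbC$ defines a point of $\sH^\circ_{r,e}\cap\sH^1_{r,e}$ up to renumbering, where $r\le d$ is the number of distinct branch points. In particular, $\rho_{\mathsf G}(z)$ is defined. Whenever $C_z$ is smooth, put
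\[
A(z)\coloneqq1+\max_j\|\eta_j\|_{L^2(C_z\cap\{|v|\le2\epsilon_0\})}.
\]
This is a continuous function on the set of such $z$.

\begin{lem}[Small handles force large norms]\label{lem:handle}
Put $L_1\coloneqq(2e+1)^{d+1}$. There is $c_1>0$ such that $\rho_{\mathsf G}(z)\ge(c_1/A(z))^{L_1}$ for all $z\in B^\circ$.
\end{lem}

\begin{proof}
Let $c_1\le\epsilon_0/2$ be small. Put $R_0\coloneqq c_1/A(z)$ and $R_{j+1}\coloneqq R_j^{2e+1}$. Suppose that the preimage of $\bbD(c,R_{d+1})$ has a component of positive genus. This disc contains a branch point, so $\bbD(c,R_0)\subset\bbD(0,2\epsilon_0)$. One of the $d+1$ annuli $R_{j+1}\le|v-c|<R_j$, with $0\le j\le d$, contains no branch point. Write $R\coloneqq R_j$ and $s\coloneqq R_{j+1}$ for its radii.

Let $P$ be a component of positive genus of the preimage of $\bbD(c,R)$. Extend it to a compact branched covering $\overline P\to\bbP^1$ which is unbranched over $s\le|v-c|<\infty$. Choose a holomorphic $1$-form $\omega$ on $\overline P$ with $L^2$ norm $1$.

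At a point at infinity with ramification index $d_i\le e$, the function $\zeta\coloneqq(s/(v-c))^{1/d_i}$ is a coordinate ranging over the unit disc. By the mean value inequality, $|\omega/d\zeta|$ is at most an absolute constant for $|\zeta|\le\frac12$. When $|v-c|\ge R$, we have $|\zeta|\le(s/R)^{1/e}=R^2$. Hence, if $c_1$ is small,
\[
\|\omega\|_{L^2(P)}\ge\tfrac12,
\qquad
|\omega/dv|\le C_1R\quad\text{on }|v-c|=R,
\]
where $C_1$ is an absolute constant.

Extend $\omega|_P$ by zero to the other components over $\bbD(c,R)$. Then $\omega=\sum f_j\eta_j$, where $f_j\,dv=\Tr(x_j\omega)$. The $f_j$ are holomorphic on $\bbD(c,R)$, and the $x_j$ are bounded. By the maximum principle, $|f_j|\le C_2R$ with $C_2$ independent of $z$ and $c_1$. Thus
\[
\tfrac12\le eC_2R\,A(z)\le eC_2c_1,
\]
which is false for small $c_1$. Therefore $\rho_{\mathsf G}(z)\ge R_{d+1}$.
\end{proof}

\begin{prop}[Planarity]\label{prop:planar}
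There is a Weierstrass polynomial $Q\in\bbC\{t\}[u]$ of positive and uniformly bounded degree with the following property. For $z\in B^\circ$ near $0$, the preimage in $C_z$ of any disc of radius at most $|Q(z)|$ has only components of genus zero.
\end{prop}

\begin{proof}
The invariant functions $g_j$ of \eqref{eq:genus} define bounded holomorphic functions on $B^\circ$, which extend to $B$. By \eqref{eq:genus} and Lemma~\ref{lem:handle}, there is $c_2>0$ such that
\[
\max_j|g_j(z)|\ge c_2A(z)^{-L_0L_1}
\]
on $B^\circ$. By continuity, this also holds at the points $(0,u)$ with $u\ne0$ small.

Since $S$ is $p$-integrable, Fubini's theorem shows that $|u|^{2p}A(0,u)^2$ is integrable near $0$. As $|u|^{-2}$ is not integrable, we have $A(0,u)\le|u|^{-p-1}$ along some sequence $u\to0$. Hence some $g_j(0,u)$ has order at most $L_0L_1(p+1)$. Let $Q_0$ be the Weierstrass polynomial of this $g_j$ in the variable $u$, and put $Q\coloneqq uQ_0^{L_0}$. The second inequality in \eqref{eq:genus} gives $|Q(z)|\le\frac12\rho_{\mathsf G}(z)$ near $0$, because the factor $u$ absorbs the constants.
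\end{proof}

\subsection{Small cycles have bounded order}

Fix $z\in B^\circ$ and a positive integer $b$. We say that a disc is \emph{$b$-trivial} if $b$ kills the class in $H$ of every $1$-cycle on its preimage in $C_z$. This property passes to smaller discs. The following proposition is the main point of the paper.

\begin{prop}[Small cycles]\label{prop:small}
There are uniformly bounded positive integers $M$ and $b$ such that, for $z\in B^\circ$ near $0$, every disc of radius at most $|Q(z)|^M$ is $b$-trivial.
\end{prop}

\begin{proof}
Shrink $B$ so that $|Q|\le\frac14$ and Proposition~\ref{prop:planar} holds on $B^\circ$. We prove the following assertion by induction on $r$, for $1\le r\le d$. The case $r=d$ is the proposition.
\begin{quote}
$(*_r)$ There are uniformly bounded positive integers $M_r,b_r$ with the following property for $z\in B^\circ$ near $0$. If $0<\rho\le|Q(z)|$ and $\bbD(c,\rho)$ contains at most $r$ distinct branch points, then $\bbD(c,\rho^{M_r})$ is $b_r$-trivial.
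\end{quote}
For $r=1$ the preimage is a union of discs, so we take $M_1=b_1=1$. Let $r\ge2$, and shrink $B$ so that $(*_{r-1})$ holds on $B^\circ$.

\medskip\noindent\emph{Step 1: clusters.}
For a set $I$ of $r$ distinct branch points of $C_z$, let $s_I$ be its diameter, and put
\[
g_I\coloneqq Q(z)\prod_{a\in I,\ a'\notin I}(a-a'),
\]
where $a'$ runs over the other branch points. We call $I$ a \emph{cluster} if $s_I<|g_I|$. In that case let $\Omega_I$ be the disc of radius $|g_I|$ about the barycenter of $I$. Every factor of $g_I$ has absolute value at most $\frac14$. Hence $|g_I|\le|Q(z)|$, and the other branch points are at distance at least $4|g_I|$ from $I$. So $\Omega_I$ contains $I$, and its closure contains no other branch point.

Let $P$ be a component of the preimage of $\Omega_I$. By Proposition~\ref{prop:planar}, it extends to a genus zero covering $\widehat P\to\bbC$ branched only over $I$, and $\widehat P$ retracts onto $P$. The group $H_1(P)$ is generated by the classes $\gamma_1,\dots,\gamma_k$ of the ends, where $k\le e$.

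Let $V_P\subset H_1(P)$ be generated by those sums $\sum_{i\in J}\gamma_i$, with $J\subset\{1,\dots,k\}$, whose classes in $H$ are killed by $b_{r-1}$. Let $\sA_P$ be the set of nonzero $\alpha\in H^1(P,\bbZ)$ which vanish on $V_P$ and satisfy $|\alpha(\gamma_i)|\le e!$ for all $i$. The group $H_1(P)/V_P$ is presented by a matrix with $k$ rows and entries in $\{0,1\}$, whose minors have absolute value at most $e!$. By Cramer's rule,
\begin{equation}\label{eq:cramer}
\sA_P=\emptyset\quad\Longrightarrow\quad[H_1(P):V_P]\le e!.
\end{equation}

\medskip\noindent\emph{Step 2: two upper bounds for the energy.}
Let $\alpha\in\sA_P$, and let $\Omega$ be a $b_{r-1}$-trivial disc. The convex set $\Omega\cap\Omega_I$ contains all points of $I$ lying in $\Omega$. Hence the first homology of the preimage of $\Omega$ in $\widehat P$ is generated by simple closed curves over $\Omega\cap\Omega_I$. Since $P$ is planar, each such curve has class $\pm\sum_{i\in J}\gamma_i$ for some $J$, and so it lies in $V_P$. Thus $\alpha$ vanishes over $\Omega$.

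We apply Lemma~\ref{lem:energy}(2) to $\widehat P$ in two ways. The Hurwitz components and the classes $\alpha$ which can occur belong to a finite list depending only on $d$ and $e$.

First, for $a\in I$ the disc $\bbD(a,s_I/2)$ contains at most $r-1$ branch points. So $\bbD(a,(s_I/2)^{M_{r-1}})$ is $b_{r-1}$-trivial. A disc of half this radius either misses $I$ or is contained in one of these discs. Therefore there is a uniformly bounded positive integer $L$ such that
\begin{equation}\label{eq:upper}
\sE_\alpha(\widehat P)\le L\log(1/s_I).
\end{equation}

Second, let $B_1\subset B\setminus\{0\}$ be compact. Each point of $B_1\times\bbC$ has a neighborhood whose preimage lies in a disjoint union of contractible open subsets of $T\setminus\{x\}$. Discs without branch points are always $1$-trivial. By compactness, there is $\delta>0$ such that all discs of radius $\delta$ are $1$-trivial for all $z\in B_1\cap B^\circ$. Therefore
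\begin{equation}\label{eq:compact}
\sE_\alpha(\widehat P)\ \text{ is bounded above for }z\in B_1\cap B^\circ,
\end{equation}
by a constant independent of $I$, $P$ and $\alpha\in\sA_P$.

\medskip\noindent\emph{Step 3: the maximum principle.}
On $B^\circ\setminus\{Q=0\}$, define
\[
\Phi(z)\coloneqq\max\Bigl(\{0\}\cup\bigl\{\sE_\alpha(\widehat P)+3L\log|g_I|\bigr\}\Bigr),
\]
where $I$ runs over the clusters at $z$, $P$ over the components above $\Omega_I$, and $\alpha$ over $\sA_P$. We claim that $\Phi$ is plurisubharmonic.

Near a point $z_0$ the branch points are holomorphic functions, so we may follow each set $I$. Suppose that $I$ is a cluster at $z_0$. Then it is a cluster nearby, the surfaces $P$ vary in a topologically trivial family in $T\setminus\{x\}$, and the sets $\sA_P$ are constant. The corresponding terms are pluriharmonic. Suppose instead that $I$ is not a cluster at $z_0$. Then $s_I>|g_I|^2$ near $z_0$. At those nearby points where $I$ is a cluster, \eqref{eq:upper} shows that its terms are negative, so they do not affect $\Phi$. Thus $\Phi$ is locally the maximum of finitely many pluriharmonic functions, which proves the claim.

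By \eqref{eq:compact} and $|g_I|<1$, the function $\Phi$ is locally bounded above near every point of $B\setminus\{0\}$. It therefore extends to a plurisubharmonic function on $B\setminus\{0\}$. For a small fixed $\epsilon$ and small $t_0\ne0$, the discs $\{t=t_0,\ |u|\le\epsilon\}$ avoid the origin, and their boundaries stay in a compact subset of $B\setminus\{0\}$. The maximum principle on these discs, together with the continuity of $\Phi$ on $B^\circ\setminus\{Q=0\}$, gives $\Phi\le C_3$ near $0$ for some constant $C_3$.

Since $|g_I|\le|Q(z)|$ and $Q(0)=0$, we may shrink $B$ so that $C_3\le L\log(1/|g_I|)$ for every cluster. If $\alpha\in\sA_P$, then Lemma~\ref{lem:energy}(1) yields
\[
\tfrac1e\log(1/s_I)\le\sE_\alpha(\widehat P)\le4L\log(1/|g_I|).
\]
So if $s_I<|g_I|^{4eL}$, then $I$ is a cluster and all the sets $\sA_P$ are empty. Put $b_r\coloneqq(e!)!\,b_{r-1}$. By \eqref{eq:cramer},
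\begin{equation}\label{eq:tight}
s_I<|g_I|^{4eL}\quad\Longrightarrow\quad\Omega_I\text{ is $b_r$-trivial}.
\end{equation}

\medskip\noindent\emph{Step 4: proof of $(*_r)$.}
Put $L'\coloneqq4eL(2d^2+1)+1$ and $M_r\coloneqq L'M_{r-1}$. Let $\bbD(c,\rho)$ be as in $(*_r)$. If $\bbD(c,\rho^{L'})$ contains fewer than $r$ branch points, we apply $(*_{r-1})$ to it. Otherwise it contains a set $I$ of exactly $r$ branch points, and all the others lie outside $\bbD(c,\rho)$. Then
\[
|g_I|\ge\rho\,(\rho/2)^{d^2}\ge\rho^{2d^2+1},
\qquad
s_I\le2\rho^{L'}<|g_I|^{4eL}.
\]
Hence $\bbD(c,\rho^{L'})\subset\Omega_I$, and this disc is $b_r$-trivial by \eqref{eq:tight}.
\end{proof}

\subsection{Truncating the discriminant}

\begin{proof}[Proof of Theorem~\ref{thm:threefold}]
By Lemma~\ref{lem:fiber}, it remains to bound $|H|$. Let $M$ and $b$ be given by Proposition~\ref{prop:small}, and put $k\coloneqq d(M+1)$. Weierstrass division of the coefficients of $\Theta$ by $Q^{k+1}$ gives
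\[
\Theta=\Theta'+Q^{k+1}\Xi.
\]
Here $\Xi$ is holomorphic, and $\Theta'\in\bbC\{t\}[u,v]$ has uniformly bounded degree and is monic of degree $d$ in $v$. For $z$ near $0$, every branch point $a$ satisfies $|\Theta'(z,a)|\le|Q(z)|^k$.

Choose $0<|t_0|\ll\epsilon\ll1$. We apply Lemma~\ref{lem:collapse} to the Milnor fiber $F$, with
\[
f_1\coloneqq\Theta'(t_0,u,v),\qquad f_2\coloneqq Q(t_0,u)^k.
\]
The set $K$ contains the branch curve. It lies in $\{|v|<1\}$ because $\Theta'(0,0,v)=v^d$ and $Q(0)=0$. Each point of $K_u$ is within distance $|Q|^{M+1}$ of one of the $d$ roots of $\Theta'$. Hence every hole has diameter at most $2d|Q|^{M+1}\le\frac12|Q|^M$.

Let $\chi\in H^1(F,\Lambda)=\operatorname{Hom}(H,\Lambda)$. We claim that $b\chi$ vanishes on the preimage of every hole $O\subset K_u$. If $Q(t_0,u)=0$, then $O$ is a point and this is clear. Otherwise, $O$ lies in a disc $\Omega$ of radius less than $|Q(t_0,u)|^M$ with no branch point on its boundary. For general $u'$ near $u$ we have $(t_0,u')\in B^\circ$, and $\Omega$ is $b$-trivial at this point. By Lemma~\ref{lem:connected}, the class $b\chi$ vanishes over $U\times\overline\Omega$ for a small disc $U$ about $u$. This proves the claim.

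Thus the group $G$ of Lemma~\ref{lem:collapse} contains $b\operatorname{Hom}(H,\Lambda)$. It is finite because $H$ is finite, so $|bH|$ is uniformly bounded. Since $H$ has at most $d$ generators, $|H|\le b^d|bH|$.
\end{proof}

\section{The local theorem}\label{sec:local}

We now pass from threefolds to arbitrary dimension.

\begin{proof}[Proof of Theorem~\ref{thm:link}]
Put $n\coloneqq\dim X$.

(1) If $n>e$, the group vanishes by Lemma~\ref{lem:large}. If $3\le n\le e$, take $S\subset T$ as in Lemma~\ref{lem:sections}. The surface $S$ has multiplicity at most $e$ and is $(e-1)$-integrable. By Theorem~\ref{thm:threefold}, the order of $H_1(\link(x,T))$ is bounded in terms of $e$. The group $H_1(\link(x,X))$ is a quotient of it.

(2) The group $\Gamma\coloneqq\pi_1(\link(x,X))$ is a quotient of the fundamental group of the smooth locus of the germ. The latter is finite by \cite{Bra21}, and by \cite{BFMS22} it has an abelian subgroup of index at most a constant $j(n)$. So $\Gamma$ is finite and has an abelian subgroup $\Gamma'$ of index at most $j(n)$.

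If $n>e$, then $\Gamma$ is trivial by Lemma~\ref{lem:large}. Otherwise, let $(X',x')\to(X,x)$ be the finite covering corresponding to $\Gamma'$. It is algebraic over an \'etale neighborhood of $x$. It is \'etale in codimension one, so $X'$ is of klt type and has rational singularities \cite[Proposition~5.20 and Theorem~5.22]{KM98}. Its multiplicity is at most $j(n)e$, because it has a finite map of at most that degree to a smooth germ. By (1), the group $\Gamma'=H_1(\link(x',X'))$ has order at most $h(j(n)e)$. Since $n\le e$, this bounds $|\Gamma|$ in terms of $e$.
\end{proof}

\section{Globalization and proof of the main theorem}\label{sec:global}

\subsection{Reduction to closed points}\label{sec:closed}

We use the field extension argument of \cite[Proposition~4.2]{LHQ26}. Let $\xi$ be a scheme point of a normal variety $X$, and put $R\coloneqq\sO_{X,\xi}$. Lifting a transcendence basis of the residue field gives a subfield $k\subset R$, purely transcendental over $\bbC$, such that $R$ is the local ring of a closed point on a $k$-variety. Let $R'$ be the localization of $R\otimes_k\overline k$ at a maximal ideal. Since $\overline k\cong\bbC$ as fields, we may regard $R'$ as the local ring of a closed point on a complex variety.

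The map $R\to R'$ is faithfully flat and is a filtered colimit of \'etale maps. It therefore preserves the dimension, the multiplicity, normality, the Cohen--Macaulay property, the equality \eqref{eq:DB}, log discrepancies, and Cartier indices. We also recall that the multiplicity of $R$ is at most the multiplicity at any closed point of $\overline{\{\xi\}}$.

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\xi\in X$ have codimension $n\ge3$. Let $D'$ be a $\bbQ$-Cartier Weil divisor which is Cartier on the punctured spectrum of $\sO_{X,\xi}$, and let $m$ be its Cartier index at $\xi$. We claim that $m\le h(e)$, and that $m=1$ if $n>e$.

By Section~\ref{sec:closed}, we may assume that $\xi$ is a closed point. The index one covering of $D'$ is cyclic of degree $m$ and \'etale over the punctured germ. It is normal and has a single point over $\xi$, so it induces a connected covering of the link. Hence $\bbZ/m$ is a quotient of $H_1(\link(\xi,X))$. The claim follows from Theorem~\ref{thm:link}(1) and Lemma~\ref{lem:large}.

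By induction on $n$, the divisor $(h(e)!)^{n-2}D$ is Cartier at all points of codimension at most $n$, and no further factor is needed once $n>e$. Thus $N(e)\coloneqq(h(e)!)^e$ has the required property.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
Canonical singularities are rational, and they are Gorenstein in codimension two. Terminal singularities are smooth in codimension two. So the statements about indices follow from Theorem~\ref{thm:main}.

Let $x\in X$ be a canonical closed point, and put $n\coloneqq\dim X$. A general projection to $\bbC^n$ has local degree at most $e$ at $x$ and has an effective ramification divisor. A divisor centered at $x$ and lying over the blow-up of the origin has ramification index at most $e$, so its log discrepancy is at most $ne$. Hence $\mld_x(X)$ lies in the finite set $\frac1{N(e)}\bbZ\cap[1,ne]$.
\end{proof}

\subsection{Termination of flips}

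We need two facts about a klt pair $(X,\Delta)$ of dimension $n$. First, the function $x\mapsto\mld_x(X,\Delta)$ on closed points is lower semicontinuous \cite[Theorem~1.1]{Lan26}; in particular it is at most $n$. Second, for a scheme point $\xi$ and a general closed point $x$ of its closure, we have $\mld_x=\mld_\xi+\dim\overline{\{\xi\}}$ \cite[\S2]{Amb99}.

\begin{proof}[Proof of Theorem~\ref{thm:flips}]
Suppose that the sequence is infinite and that every $X_i$ has multiplicity at most $e$. Put $n\coloneqq\dim X_0$.

\medskip\noindent\emph{Step 1: the indices are bounded.}
Let $\ell$ be the number of exceptional divisors over $(X_0,\Delta_0)$ with log discrepancy at most $1$. It is finite by \cite[Proposition~2.36]{KM98}. Flips do not decrease log discrepancies, so each $(X_i,\Delta_i)$ has at most $\ell$ such divisors.

Let $\xi\in X_i$ be a singular point of codimension two, and let $R'$ be as in Section~\ref{sec:closed}. It is a klt surface singularity. The exceptional curves of its minimal resolution have log discrepancy at most $1$, and their dual graph is a chain or a star with three arms \cite[Theorem~4.7]{KM98}. Curves which define the same divisor over $X_i$ are Galois conjugate, so they lie in one orbit of the automorphism group of the graph. Such an orbit has at most three elements. Hence there are at most $3\ell$ curves.

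Let $-\beta_j\le-2$ be their self-intersections, and let $Z$ be the fundamental cycle. The multiplicity equals $-Z^2=2+K\cdot Z\ge2+\sum(\beta_j-2)$, so every $\beta_j\le e$. The order of the class group of $R'$ divides the determinant of the intersection matrix \cite{Lip69}, whose absolute value is at most $\prod\beta_j\le e^{3\ell}$. Thus $\tci_2(X_i)$ divides $(e^{3\ell})!$.

The varieties $X_i$ have rational singularities. By Theorem~\ref{thm:main}, there is a positive integer $I$ such that $I(K_{X_i}+\Delta_i)$ is Cartier for all $i$.

\medskip\noindent\emph{Step 2: Shokurov's argument \cite{Sho04}.}
Let $Z_i\subset X_i$ and $Z_i^+\subset X_{i+1}$ be the preimages of the closed set over which one of the two contractions of the $i$-th flip is not an isomorphism. Let $a_i$ be the least value of $\mld_\xi(X_i,\Delta_i)$ over the scheme points $\xi\in Z_i$. These numbers lie in the finite set $\frac1I\bbZ\cap(0,n]$. After discarding finitely many flips, we can therefore find $a$ and $k$ such that $a_i\ge a$ for all $i$, and such that for infinitely many $i$ the set $Z_i$ contains a point $\xi$ with
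\[
\mld_\xi(X_i,\Delta_i)=a,\qquad \dim\overline{\{\xi\}}=k.
\]

Let $W_i\subset X_i$ be the closed subset whose closed points are those with $\mld_x\le a+k$. A scheme point $\xi$ lies in $W_i$ exactly when $\mld_\xi+\dim\overline{\{\xi\}}\le a+k$. The log discrepancy of a divisor centered in $Z_i$ strictly increases under the flip \cite[Lemma~3.38]{KM98}. Hence $\mld_\xi>a$ for all $\xi\in Z_i^+$, and so $\dim(W_{i+1}\cap Z_i^+)<k$.

Let $V_i\subset H_{2k}(W_i,\bbQ)$ be the span of the classes of $k$-dimensional subvarieties, and put
\[
U_i\coloneqq W_i\setminus Z_i\cong W_{i+1}\setminus Z_i^+.
\]
The spaces $V_i$ and $V_{i+1}$ have the same image in the Borel--Moore homology of $U_i$. The map from $V_{i+1}$ is injective, by the dimension bound above. Hence $\dim V_{i+1}\le\dim V_i$.

For infinitely many $i$, the set $W_i\cap Z_i$ contains a $k$-dimensional subvariety. Its class in $V_i$ is nonzero because $W_i$ is projective, and it restricts to zero on $U_i$. So $\dim V_i$ drops infinitely often, which is impossible.
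\end{proof}

\end{document}
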